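# VARIETIES IN WHICH EVERY GROUP IS ABSOLUTELY CLOSED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a solvable or locally finite variety of groups whose dominions are all trivial is nilpotent. We also prove that every decomposable variety of groups has nontrivial dominions, which answers two questions of Magidin. As an application, we list the locally finite varieties of squarefree exponent in which every group is absolutely closed.

*Mathematics Subject Classification:* 20E10, 20E06 (primary).
*Keywords:* dominion, special amalgam, absolutely closed, product variety, locally finite variety.

Our main result is that a solvable or locally finite variety in which every group is absolutely closed must be nilpotent (see Section 1 for the definitions). We also settle a problem from the end of [11]. There Magidin asks whether a product $\mathcal{NQ}$ of two nontrivial proper varieties always has nontrivial dominions, and whether this is so at least for a square $\mathcal N^2$. The answer to both questions is yes.

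The method resembles that of Magidin's characterization of the absolutely closed nil-2 groups [7]. That paper adjoins free generators by a coproduct, finds a commutator which is forced into the dominion, and uses the structure of the coproduct to decide whether this commutator lies in the subgroup. We apply a similar test in an arbitrary variety. Conjugation by a new generator replaces the extraction of a root, and retractions replace the normal form. If all dominions are trivial, the test produces elements which centralize one subgroup and move another. An argument of Abért [1] then uses these elements to violate a law.

Section 1 contains the definitions and reviews earlier work. The two theorems are proved in Section 2. In Section 3 we exhibit varieties with trivial dominions of every nilpotency class, obtain a complete classification for locally finite varieties of squarefree exponent, and treat the Burnside varieties of prime power exponent.

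## Section 1. Preliminaries

We write $e$ for the identity, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are left-normed. The lower and upper central series of $G$ are $\gamma_i(G)$ and $Z_i(G)$, with $Z_0(G)=\{e\}$. Note that $[x,y_1,\dots,y_s]$ depends only on the coset of $x$ modulo $Z_s(G)$, and that it is trivial for all $y_i\in G$ exactly when $x\in Z_s(G)$. For $d\in G$ and $B\le G$, the subgroup generated by the conjugates $d^b$, $b\in B$, is denoted by $\langle d\rangle^B$.

Our reference for varieties is [14]. A variety is *proper* if it is not the variety of all groups, and *nontrivial* if it contains a nontrivial group. We write $\mathcal N_c$ for the groups of class at most $c$, $\mathcal B_n$ for the groups of exponent dividing $n$, and $\operatorname{var}(B)$ for the variety generated by $B$. The product $\mathcal{NQ}$ consists of the extensions of an $\mathcal N$-group by a $\mathcal Q$-group. A product of proper varieties is proper, and a product of two nontrivial proper varieties is called *decomposable*.

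If $W$ is a set of words, $W(G)$ is the corresponding verbal subgroup. Every homomorphism $G\to K$ sends $W(G)$ into $W(K)$. For a variety $\mathcal U$, we let $\mathcal U(G)$ be the verbal subgroup defined by the laws of $\mathcal U$. Then $\mathcal U(W(G))$ is again verbal, for a set of words which we denote by $\mathcal U(W)$. Moreover $(\mathcal U_1\mathcal U_2)(G)=\mathcal U_1(\mathcal U_2(G))$.

Let $\mathcal V$ be a variety and $H\le G\in\mathcal V$. Following Isbell [6], the *dominion* of $H$ in $G$ is the set of $x\in G$ such that any two homomorphisms from $G$ to a $\mathcal V$-group which agree on $H$ also agree at $x$. It is the equalizer of the two canonical maps from $G$ to the amalgamated coproduct $G\amalg_HG$, formed in $\mathcal V$. Both maps are split by the *folding map* $G\amalg_HG\to G$.

A group is *absolutely closed* in $\mathcal V$ if it equals its dominion in each of its overgroups in $\mathcal V$. We say that $\mathcal V$ *has trivial dominions* if every group in $\mathcal V$ is absolutely closed. Equivalently, every special amalgam of $\mathcal V$-groups is strongly embeddable in $\mathcal V$. If this fails, then it fails in a finitely generated group $G$ ([6]; see also [11]).

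**Remark 1.1.** Abelian varieties have trivial dominions, and so does the variety of all groups. Nontrivial dominions have been found in $\mathcal N_c$ for $c\ge2$ [8, 9], in the metabelian variety [10], in varieties generated by finite simple groups [12], and in the varieties of abelian-by-$\mathcal N_c$ groups [2]. For products, Magidin proved that $\mathcal{NQ}$ has nontrivial dominions if $\mathcal N$ does and $\mathcal Q$ is proper [11]. On the other hand, P. M. Neumann showed that epimorphisms are surjective in solvable varieties [15], so there a dominion of a proper subgroup is never the whole group.

**Definition 1.2.** Let $G\in\mathcal V$. A *split pair* $(A,d)$ in $G$ consists of a finitely generated subgroup $A$ and an element $d$ such that some endomorphism of $G$ fixes $A$ pointwise and sends $d$ to $e$. An *adjunction* $(K,c)$ to $G$ consists of a group $K\in\mathcal V$ containing $G$ and an element $c\in K$ which is sent to $e$ by some retraction of $K$ onto $G$.

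Throughout, $F$ is the $\mathcal V$-free group of countably infinite rank, and $G^*=G\amalg F$ is the coproduct in $\mathcal V$. Every assignment of elements of $G$ to the free generators of $F$ defines a retraction $G^*\to G$. An endomorphism $\rho$ of $G$ extends to an endomorphism $\rho^*$ of $G^*$ which is the identity on $F$.

**Lemma 1.3.** *If an endomorphism $\rho$ of a group fixes a subgroup $B$ pointwise and sends $d$ to $e$, then $\langle B,d\rangle\cap\ker\rho=\langle d\rangle^B$.*

*Proof:* We have $\langle B,d\rangle=\langle d\rangle^BB$. The map $\rho$ is trivial on the first factor and injective on the second. ∎

The next two results are needed only for locally finite varieties. The first depends on the classification of the finite simple groups, and the second is well known.

**Theorem 1.4.** (Wilson [17]) *A compact Hausdorff torsion group has a finite series of closed characteristic subgroups in which each factor is a pro-$p$ group for some prime $p$, or a cartesian product of isomorphic finite simple groups.* ∎

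**Lemma 1.5.** *Let $S$ be a nonabelian finite simple group, and let $\mathcal M$ be the variety generated by its proper subgroups. Then $S\notin\mathcal M$, and every finitely generated group in $\operatorname{var}(S)$ is isomorphic to $S^b\times C$ for some $b\ge0$ and some finite $C\in\mathcal M$.*

*Proof:* The first assertion holds because finite simple groups are critical [14, Chapter 5]. The groups $S^b\times C$ are closed under quotients, so for the second assertion it suffices to consider a subgroup $X$ of a finite power of $S$.

Let $N_1$ be the intersection of the kernels of those coordinate projections which map $X$ onto $S$, and let $N_2$ be the intersection of the kernels of the others. Then $N_1\cap N_2=\{e\}$, the group $X/N_1$ is a power of $S$, and $X/N_2\in\mathcal M$. Their common quotient $X/N_1N_2$ is therefore trivial, and $X\cong X/N_1\times X/N_2$. ∎

## Section 2. Varieties with trivial dominions

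We begin with the test described in the introduction. A prototype for metabelian groups appears in [10].

**Lemma 2.6.** *Let $\mathcal V$ have trivial dominions, let $G\in\mathcal V$ and $A\le G^*$, and let $d,z,y_1,\dots,y_s\in G^*$, where $s\ge0$. Suppose that*
$$[d^z,y_1,\dots,y_s]\notin H=\langle A,A^z,d,y_1,\dots,y_s\rangle .$$
*Then there is an adjunction $(K,c)$ to $G$, with $G^*\le K$, such that $c$ centralizes $A$ and $[d,c]\notin Z_s(K)$.*

*Proof:* Let $K=G^*\amalg_HG^*$. Identify $G^*$ with its first copy, and write $x'$ for the image of $x\in G^*$ in the second. Since dominions are trivial, $x'=x$ exactly when $x\in H$.

Put $c=z'z^{-1}$. The folding map, followed by any retraction $G^*\to G$, shows that $(K,c)$ is an adjunction to $G$. For $a\in A$ we have $a^{z'}=(a^z)'=a^z$, so $c$ centralizes $A$. Finally,
$$[d^{cz},y_1,\dots,y_s]=[d^z,y_1,\dots,y_s]'\ne[d^z,y_1,\dots,y_s].$$
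Hence $d^c$ and $d$ are not congruent modulo $Z_s(K)$. ∎

Next we adapt Abért's proof that a separating permutation group satisfies no law [1]. Our action is conjugation, and the group grows at each step.

**Proposition 2.7.** *Let $\mathcal V$ be a variety and $W$ a set of words. For every $G\in\mathcal V$ let normal subgroups $Y_0(G)=\{e\},Y_1(G),Y_2(G),\dots$ be given, and assume the following.*

> **(2.8)** *If $(A,d)$ is a split pair in $G\in\mathcal V$, with $A\le W(G)$ and $d\in W(G)\setminus Y_{s+1}(G)$, then there is an adjunction $(K,c)$ to $G$ such that $c$ centralizes $A$ and $[d,c]\notin Y_s(K)$.*

*Suppose that $W(G)\not\le Y_\ell(G)$ for some $G\in\mathcal V$. Let $w=t_1\cdots t_\ell$ be a reduced word, each $t_j$ being a variable or the inverse of one. Then there are $K\in\mathcal V$, an element $a\in K$, and values in $K$ for the variables, such that the elements $a_j=a^{t_1\cdots t_j}$ satisfy*
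$$a_\ell\notin\langle a_0,\dots,a_{\ell-1}\rangle .$$
*In particular, if $\ell\ge1$ then $w$ is not a law of $\mathcal V$. If the $t_j$ are distinct variables, we may also arrange that the value of $t_j$ centralizes $a_0,\dots,a_{j-2}$.*

*Proof:* Choose $a\in W(G)\setminus Y_\ell(G)$. For $j=0,\dots,\ell$ we construct a group $G_j\in\mathcal V$ containing $G$, values in $G_j$ for the variables, and a factorization $a_j=b_jd_j$ in $W(G_j)$. We require that $(A_j,d_j)$ be a split pair in $G_j$, where $A_j=\langle a_0,\dots,a_{j-1},b_j\rangle$, and that $d_j\notin Y_{\ell-j}(G_j)$.

To start, let $G_0=G$, give every variable the value $e$, and put $b_0=e$ and $d_0=a$.

Suppose that stage $j<\ell$ is complete. By (2.8) there is an adjunction $(G_{j+1},c)$ to $G_j$ such that $c$ centralizes $A_j$ and $[d_j,c]\notin Y_{\ell-j-1}(G_{j+1})$. Let $g$ be the current value of the letter $t_{j+1}$. Change the value of its variable so that this letter has the value $cg$.

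This change does not affect $a_1,\dots,a_j$. Indeed, if $i\le j$ and $t_i=t_{j+1}$, then $a_{i-1}\in A_j$, so $a_{i-1}^{cg}=a_{i-1}^g=a_i$. If $i\le j$ and $t_i=t_{j+1}^{-1}$, then $i<j$ because $w$ is reduced. Thus $a_i\in A_j$, and $a_i^{cg}=a_i^g=a_{i-1}$.

Since $c$ centralizes $b_j$, we have $[a_j,c]=[d_j,c]$, and so
$$a_{j+1}=a_j^{cg}=a_j^g\,[d_j,c]^g .$$
Put $b_{j+1}=a_j^g$ and $d_{j+1}=[d_j,c]^g$. A retraction onto $G_j$ which kills $c$ fixes $A_{j+1}$ and kills $d_{j+1}$. This completes the construction.

At the last stage $d_\ell\neq e$. As $(A_\ell,d_\ell)$ is split, $d_\ell\notin A_\ell$, and hence $a_\ell\notin A_\ell$. If the letters are distinct variables, then $t_{j+1}$ is changed only once, to the value $c$. This gives the last assertion. ∎

This is already enough to answer the questions in [11].

**Theorem 2.9.** *Every decomposable variety of groups has nontrivial dominions.*

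*Proof:* Let $\mathcal V=\mathcal{NQ}$, with both factors nontrivial and proper, and suppose that $\mathcal V$ has trivial dominions. We verify (2.8) with $W(G)=\mathcal Q(G)$ and with $Y_s(G)=\{e\}$ for all $s$.

Put $R=\mathcal Q(G)$, so that $R\in\mathcal N$. Let $(A,d)$ be a split pair with $A\le R$ and $e\ne d\in R$. Then $d\notin A$.

Take a nontrivial group $C\in\mathcal Q$ and an element $u\ne e$ of $C$. The unrestricted wreath product $\Gamma=R\wr(G/R\times C)$ lies in $\mathcal V$. The Kaloujnine–Krasner embedding of $G$ in $R\wr(G/R)$ gives an embedding of $G$ in $\Gamma$, under which the elements of $R$ become functions supported on $G/R\times\{e\}$. The elements of $R^u$ are supported on a different coset, so $\langle R,R^u\rangle=R\times R^u$. Therefore
$$d^u\notin\langle A,d\rangle\times A^u=\langle A,A^u,d\rangle .$$
Let $z$ be a free generator of $F$. The embedding of $G$ extends to a homomorphism $G^*\to\Gamma$ sending $z$ to $u$. Hence $d^z\notin\langle A,A^z,d\rangle$ in $G^*$, and Lemma 2.6 with $s=0$ gives (2.8).

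Since $\mathcal V$ satisfies a nontrivial law, Proposition 2.7 shows that $\mathcal Q(G)=\{e\}$ for all $G\in\mathcal V$. But if $\Phi$ is an absolutely free group of infinite rank, then $\mathcal Q(\Phi)$ is a nontrivial free group, so $\mathcal N(\mathcal Q(\Phi))\neq\mathcal Q(\Phi)$. Thus $\mathcal V\not\subseteq\mathcal Q$, a contradiction. ∎

A general variety need not contain such wreath products. For locally nilpotent verbal subgroups, the normalizer condition takes their place.

**Lemma 2.10.** *Let $\mathcal V$ have trivial dominions, and suppose that $W(G)$ is locally nilpotent for every $G\in\mathcal V$. Then (2.8) holds with $Y_s(G)=Z_s(W(G))$. Consequently, if $\mathcal V$ has a nontrivial law of length $\ell$, then every $W(G)$ is nilpotent of class at most $\ell$.*

*Proof:* Let $(A,d)$ be as in (2.8), with splitting endomorphism $\rho$. There are $u_1,\dots,u_s,u\in W(G)$ such that $[d,u_1,\dots,u_s,u]\ne e$.

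Partition the free generators of $F$ into two infinite sets $X_1,X_2$ and a single generator $t$. Write each $u_i$, and also $u$, as a product of values of words from $W$ and their inverses, and replace the arguments by distinct generators. This gives $y_i\in W(\langle X_1\rangle)$, $y\in W(\langle X_2\rangle)$, and a retraction $\varphi\colon G^*\to G$ with $\varphi(y_i)=u_i$ and $\varphi(y)=u$. Put
$$v=[d,y_1,\dots,y_s],\qquad B=\langle A,y_1,\dots,y_s\rangle,\qquad G_1=\langle G,X_1\rangle .$$
Both $v$ and $B$ lie in $G_1\cap W(G^*)$.

We claim that $v^t\notin\langle B,B^t,v\rangle$. Suppose otherwise. The map $\rho^*$ fixes $B$ and $B^t$ and kills $v$, so Lemma 1.3 gives $v^t\in\langle v\rangle^{\langle B,B^t\rangle}$. We may substitute any element for $t$ while fixing $G_1$. Thus
$$v^z\in\langle v\rangle^{\langle B,B^z\rangle}\qquad\text{for all }z\in G^*.$$

The group $N=\langle B,v,y\rangle$ is a finitely generated subgroup of $W(G^*)$, so it is nilpotent. Let $L=\langle v\rangle^B$, and let $R$ be the normalizer of $L$ in $N$. Then $B\le R$.

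Suppose that $z\in N$ normalizes $R$. Then $B^z\le R$, so the last display gives $v^z\in L$. It follows that $L^z=\langle v^z\rangle^{B^z}\le L$. The same applies to $z^{-1}$, and so $z\in R$. Hence $R$ is its own normalizer in the nilpotent group $N$, which forces $R=N$.

In particular $v^y\in L\le G_1$. The retraction onto $G_1$ which kills $X_2$ and $t$ sends $v^y$ to $v$, so $v^y=v$. Applying $\varphi$ gives $[d,u_1,\dots,u_s,u]=e$. This contradiction proves the claim.

Now apply Lemma 2.6 to $B$, $v$ and $t$, with no further commutator entries. We obtain an adjunction $(K,c)$ to $G$ such that $c$ centralizes $B$ and $v^c\ne v$. That is,
$$[d^c,y_1,\dots,y_s]\ne[d,y_1,\dots,y_s].$$
All the entries lie in $W(K)$, so $[d,c]\notin Z_s(W(K))$. This proves (2.8), and the last assertion follows from Proposition 2.7. ∎

**Definition 2.11.** A set of words $W$ is *shallow* in $\mathcal V$ if there is an $m$ such that $W(G)\le Z_m(G)$ for all $G\in\mathcal V$.

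**Lemma 2.12.** *Let $\mathcal V$ be a proper variety with trivial dominions. If $W(G)$ is locally nilpotent for every $G\in\mathcal V$, then $W$ is shallow.*

*Proof:* By Lemma 2.10 the groups $W(G)$ have bounded derived length. Their derived series consist of verbal subgroups. By induction on the bound, we may therefore assume that $[W(G),W(G)]\le Z_m(G)$ for a fixed $m$ and all $G\in\mathcal V$. By Proposition 2.7, it then suffices to verify (2.8) with $Y_s(G)=Z_{s(m+1)}(G)$.

Let $(A,d)$ be as in (2.8), with splitting endomorphism $\rho$, and put $k=s(m+1)$. Thus $d\notin Z_{k+m+1}(G)$. Take distinct free generators $z,y_1,\dots,y_k$ of $F$, and put $v=[d^z,y_1,\dots,y_k]$. By Lemma 2.6, we need only show that $v\notin\langle A,A^z,d,y_1,\dots,y_k\rangle$.

Suppose otherwise. Lemma 1.3, applied to $\rho^*$, gives
$$v\in\langle d\rangle^{\langle A,A^z,y_1,\dots,y_k\rangle}.$$
Let $M$ be the abelianization of $W(G^*)$, regarded as a $G^*$-module. Both $A$ and $A^z$ act trivially on $M$. So in $M$, the element $v$ lies in the subgroup generated by the conjugates of $d$ under $\langle y_1,\dots,y_k\rangle$.

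Consider the endomorphism of $G^*$ which kills $z$ and fixes $G$ and the other free generators. It induces an endomorphism of the group $M$ which fixes all those conjugates, and so fixes the image of $v$. Hence $v$ and $[d,y_1,\dots,y_k]$ have the same image in $M$. In other words,
$$[d,z,y_1,\dots,y_k]\in[W(G^*),W(G^*)]\le Z_m(G^*).$$
Retractions onto $G$ send $Z_m(G^*)$ into $Z_m(G)$, and they allow arbitrary values for $z,y_1,\dots,y_k$. Therefore $d\in Z_{k+1+m}(G)$, a contradiction. ∎

Simple sections call for a different argument. Dominions in $\operatorname{var}(S)$ itself were studied in [12], but here we must also allow for a hypercenter.

**Lemma 2.13.** *Let $\mathcal V$ have trivial dominions, let $S$ be a nonabelian finite simple group, and put $\mathcal U=\operatorname{var}(S)$. If $\mathcal U(W)$ is shallow in $\mathcal V$, then for no $G\in\mathcal V$ does $W(G)/\mathcal U(W(G))$ contain a copy of $S$.*

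*Proof:* Choose $m$ so that $\mathcal U(W(G))\le Z_m(G)$ throughout $\mathcal V$. Suppose that $T=\mathcal U(W(G))\le X\le W(G)$ and $X/T\cong S$.

Let $P=\gamma_{m+1}(X)$. Then $X=[P,P]T$, so $X/[P,P]$ has class at most $m$. Hence $P$ is perfect. The hypercenter of a perfect group is its center, so the natural surjection $q\colon P\to S$ has kernel $Z(P)$. By Schur's theorem $P$ is finite, and every proper normal subgroup of $P$ is central.

Let $D$ be a minimal nonabelian subgroup of $S$. By the Miller–Moreno theorem $D$ is solvable, so $E=[D,D]$ is abelian and nontrivial. Put $k=|S|$, and let
$$E_0=\{(u_1,\dots,u_k)\in E^k: u_1\cdots u_k=e\}.$$
Let $H_0$ be the product of $E_0$ and the diagonal copy of $D$ in $D^k$. The diagonal copy of $E$ lies in $E_0$, so $H_0\cap E^k=E_0\ne E^k$.

Let $H$ and $\widetilde D$ be the preimages of $H_0$ and $D^k$ in $P^k$. Since $[\widetilde D,\widetilde D]$ maps onto $E^k$, it is not contained in $H$. We reach a contradiction by showing that it lies in the dominion of $H$ in $G^k$.

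Let $f,g\colon G^k\to K\in\mathcal V$ agree on $H$. As $P^k\le W(G^k)$, the group $L=\langle f(P^k),g(P^k)\rangle$ is a finitely generated perfect subgroup of $W(K)$. The subgroup $L_0=L\cap\mathcal U(W(K))$ lies in $Z_m(L)=Z(L)$, and $L/L_0\in\mathcal U$. Write $L/L_0\cong S^b\times C$ as in Lemma 1.5. Every nontrivial quotient of $P$ maps onto $S$, so $P$ has no nontrivial homomorphism to $C$. Hence $C$ is trivial.

Let $\tau\colon L\to S$ be one of the $b$ resulting projections. Under $\tau f$, the $k$ factors of $P^k$ have commuting images, each of which is $\{e\}$ or $S$. So $\tau f$ is either trivial on $P^k$, or of the form $(x_1,\dots,x_k)\mapsto\alpha(q(x_i))$ for some $i$ and some $\alpha\in\operatorname{Aut}(S)$. The same is true of $\tau g$.

The two maps agree on $H$, and $H_0$ contains the diagonal copy of $D$. So if one of them is trivial on $P^k$, then both are. Otherwise they use the same coordinate, because for $i\ne j$ some element of $E_0$ has $u_i=e$ and $u_j\ne e$. The two automorphisms then agree on $D$. In either case $\tau f$ and $\tau g$ agree on $\widetilde D$.

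Thus $f$ and $g$ agree on $\widetilde D$ modulo the central subgroup $L_0$. They therefore agree on $[\widetilde D,\widetilde D]$. ∎

We now put the pieces together.

**Theorem 2.14.** *Let $\mathcal V$ be contained in a product of finitely many varieties, each of them locally nilpotent or locally finite. If $\mathcal V$ has trivial dominions, then $\mathcal V$ is nilpotent, and its class is at most the length of its shortest nontrivial law.*

*Proof:* The variety $\mathcal V$ is proper. Call a variety $\mathcal U$ *good* if, for every set of words $W$, shallowness of $\mathcal U(W)$ in $\mathcal V$ implies shallowness of $W$. Subvarieties and products of good varieties are good.

A locally nilpotent variety $\mathcal U$ is good. Indeed, if $\mathcal U(W)$ is shallow then every $W(G)$ is locally nilpotent, and Lemma 2.12 applies.

Next we show by induction on $|B|$ that $\operatorname{var}(B)$ is good for every finite group $B$. We may assume that $B$ is nonabelian. If $B$ has a proper nontrivial normal subgroup $N$, then $\operatorname{var}(B)\subseteq\operatorname{var}(N)\operatorname{var}(B/N)$, and we are done.

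So let $B$ be simple, and put $\mathcal U=\operatorname{var}(B)$. The variety $\mathcal M$ generated by the proper subgroups of $B$ is contained in the product of the varieties which they generate individually, so it is good. Suppose that $\mathcal U(W)$ is shallow. By Lemmas 2.13 and 1.5, every finitely generated subgroup of $W(G)/\mathcal U(W(G))$ lies in $\mathcal M$. Hence $\mathcal M(W(G))\le\mathcal U(W(G))$ for all $G\in\mathcal V$. Thus $\mathcal M(W)$ is shallow, and so is $W$.

Finally, let $\mathcal U$ be locally finite. It has finite exponent, and it is generated by the cartesian product of its finite groups, one from each isomorphism class. Apply Theorem 1.4 to this compact group. A pro-$p$ factor of the series generates a subvariety of $\mathcal U$ whose free groups of finite rank are finite $p$-groups. Each of the other factors lies in a variety generated by a finite group. So $\mathcal U$ is contained in a product of good varieties, and is good.

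It follows that $\mathcal V$ itself is good. Take $W=\{x\}$, so that $W(G)=G$. Since $\mathcal V(G)=\{e\}$ for all $G\in\mathcal V$, we conclude that $W$ is shallow. That is, $\mathcal V$ is nilpotent. The bound on the class is Lemma 2.10 for this $W$. ∎

## Section 3. Consequences and applications

A solvable variety lies in a power of the variety of abelian groups. So Theorem 2.14 includes the following statement.

**Corollary 3.15.** *A solvable or locally finite variety which is not nilpotent contains a group which is not absolutely closed. In particular, this holds for the variety generated by any finite nonnilpotent group.* ∎

The conclusion of Theorem 2.14 cannot be strengthened to an absolute bound on the class. To see this, fix a prime $p$ and consider the verbal subgroups
$$D_n(G)=\prod_{ip^j\ge n}\gamma_i(G)^{p^j}.$$
They form the fastest descending series with $D_1=G$, $[D_i,D_j]\le D_{i+j}$ and $D_i^p\le D_{pi}$. We need the following consequence of the work of Jennings and Quillen.

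**Theorem 3.16.** (See [16] and [3, Chapters 11 and 12].) *Let $G$ be a finite $p$-group, and let $\Delta$ be the augmentation ideal of $\mathbb F_pG$. Then $g-1\in\Delta^i$ for $g\in D_i(G)$. For each $i$, choose representatives for a basis of $D_i(G)/D_{i+1}(G)$ and give them weight $i$. List all these elements, in any order, as $x_1,\dots,x_m$. Then for every $n\ge0$, the products*
$$(x_1-1)^{k_1}\cdots(x_m-1)^{k_m},\qquad 0\le k_j<p,$$
*of total weight at least $n$ form a basis of $\Delta^n$.* ∎

Let $\mathcal J_{c,p}$ be the variety of groups with $D_{c+1}(G)=\{e\}$. It is locally finite. It has class exactly $c$, since it contains the unitriangular group of degree $c+1$ over $\mathbb F_p$. For $c<p$ it equals $\mathcal N_c\cap\mathcal B_p$, and in that case the next theorem can also be deduced from the amalgamation results of [13] and [4]. Our use of the group algebra is in the spirit of Higman [5].

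**Theorem 3.17.** *For every $c\ge1$ and every prime $p$, the variety $\mathcal J_{c,p}$ has trivial dominions.*

*Proof:* It suffices to consider $H\le G$ with $G\in\mathcal J_{c,p}$ finite. Let $M$ be the permutation module over $\mathbb F_p$ on the right cosets of $H$. Let $v\in M$ be the coset $H$, and put $M_i=v\Delta^i$. Form
$$K=G\ltimes(M_1/M_{c+1}),\qquad (g,m)(g',m')=(gg',mg'+m').$$
For $1\le i\le c+1$ let $K_i=D_i(G)\ltimes(M_i/M_{c+1})$, and let $K_i$ be trivial for larger $i$. Then $[K_i,K_j]\le K_{i+j}$. Also $K_i^p\le K_{pi}$, because $(g,m)^p=(g^p,m(g-1)^{p-1})$. Hence $K\in\mathcal J_{c,p}$.

The homomorphisms $g\mapsto(g,0)$ and $g\mapsto(g,v(g-1))$ agree on $H$. It remains to show that $v(g-1)\notin M_{c+1}$ when $g\notin H$.

Replacing $g$ by another element of $Hg$ does not change $v(g-1)$. So we may assume that $g\in D_i=D_i(G)$, with $i$ as large as possible for an element of this coset. Then $i\le c$, and $g\notin(H\cap D_i)D_{i+1}$.

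In Theorem 3.16, take $x_1,\dots,x_r$ in $H$ so that they represent bases of the groups $(H\cap D_j)D_{j+1}/D_{j+1}$. Thus $p^r=|H|$. We can include $g$, with weight $i$, among the remaining elements.

A product which involves one of $x_1,\dots,x_r$ annihilates $v$. The other $|G:H|$ products, applied to $v$, therefore give a basis of $M$, and those of weight greater than $c$ span $M_{c+1}$. The vector $v(g-1)$ is a member of this basis and has weight $i\le c$. So it is not in $M_{c+1}$. ∎

**Remark 3.18.** If $c+1$ is a power of $p$, then $\mathcal J_{c,p}$ satisfies the law $x^{c+1}$. So the bound in Theorem 2.14 is within one of the best possible. Nilpotence alone does not guarantee trivial dominions, as $\mathcal N_2$ shows [7, 8].

For squarefree exponent we can give a complete answer. Expanding $(xa)^n$ shows that every group in $\mathcal B_n$ satisfies
$$a^{x^{n-1}}\cdots a^{x}\,a=e.\tag{3.19}$$

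**Theorem 3.20.** *A locally finite variety of squarefree exponent $n$ has trivial dominions if and only if it is a join of varieties $\mathcal N_{c_p}\cap\mathcal B_p$, one for each prime $p$ dividing $n$, with $1\le c_p<p$.*

*Proof:* By Theorem 2.14, either condition implies that the variety $\mathcal V$ is nilpotent. Its groups, subgroups and homomorphisms then split into $p$-parts, so we may assume that $n=p$. Sufficiency follows from Theorem 3.17.

Conversely, let $\mathcal V$ have trivial dominions and class exactly $c$. By Lemma 2.10, we can use Proposition 2.7 with $W(G)=G$, $Y_s(G)=Z_s(G)$, and any $\ell<c$. If $c\ge p$, the word $x^{p-1}$ gives
$$a^{x^{p-1}}\notin\langle a,a^x,\dots,a^{x^{p-2}}\rangle,$$
contrary to (3.19). So $c<p$.

Suppose that $\mathcal V\ne\mathcal N_c\cap\mathcal B_p$. Then some law of $\mathcal V$ is nontrivial in a free group $\Phi$ of the larger variety. Say it lies in $\gamma_i(\Phi)\setminus\gamma_{i+1}(\Phi)$. Modulo $\gamma_{i+1}(\Phi)$, it is represented by a nonzero Lie polynomial over $\mathbb F_p$ which is homogeneous of degree $i$.

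Bracketing with $c-i$ new variables gives a nonzero Lie polynomial of degree $c$. For every $G\in\mathcal V$, it vanishes as a map from tuples in $G/[G,G]$ to $\gamma_c(G)$. Since $c<p$, we may pass to a multihomogeneous component and linearize, and the result is still nonzero. Hence $\mathcal V$ satisfies a law
$$\prod_\sigma[x_0,x_{\sigma(1)},\dots,x_{\sigma(c-1)}]^{\alpha_\sigma}=e,\tag{3.21}$$
where $\sigma$ runs over the permutations of $1,\dots,c-1$, and some $\alpha_\sigma$ is prime to $p$. After renaming the variables, we may assume that this is $\alpha_{\rm id}$.

Now apply Proposition 2.7 to a product of $c-1$ distinct variables. We obtain $a,g_1,\dots,g_{c-1}$ such that $g_j$ centralizes $a_0,\dots,a_{j-2}$, where $a_j=a^{g_1\cdots g_j}$. By induction, $[a,g_1,\dots,g_j]=a_{j-1}^{-1}a_j$ for $j\ge1$. In particular $[a,g_1,\dots,g_{c-1}]\ne e$.

If $\sigma\ne{\rm id}$, let $j$ be least with $\sigma(j)\ne j$. Then $\sigma(j)>j$, so $g_{\sigma(j)}$ centralizes $[a,g_1,\dots,g_{j-1}]$. Thus the substitution $x_0=a$, $x_j=g_j$ makes every factor of (3.21) trivial except the one for $\sigma={\rm id}$. That factor is nontrivial, a contradiction. ∎

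The test in Lemma 2.6 also applies to Burnside varieties which are not locally finite.

**Example 3.22.** *If $n\ge3$ is a power of a prime $p$, then the elementary abelian group of order $p^{2n-3}$ is not absolutely closed in $\mathcal B_n$.*

In the free associative $\mathbb F_p$-algebra on $X$ and $Z$, let $s_i$ be the sum of the monomials of degree $n-1$ with exactly $i$ letters $Z$. Let $R$ be the quotient by all the $s_i$ and all monomials of degree $n$. Let $I$ be the ideal of $R$ generated by $X$ and $Z$.

For $r\in I$, the power $r^{n-1}$ is a linear combination of the $s_i$, so it is zero. Hence $G=(1+I)\ltimes R$, with the action by right multiplication, lies in $\mathcal B_n$. Indeed, $(g,m)^n=(g^n,m(g-1)^{n-1})$.

Put $x=1+X$ and $z=1+Z$. Let $a$ be the element $1$ of the normal subgroup $R$, and put $a_j=a^{x^j}$. The subgroup
$$H=\langle a_0,\dots,a_{n-2},\ a_0^z,\dots,a_{n-3}^z\rangle$$
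has as a basis the elements $X^j$ with $j\le n-2$ and $X^jZ$ with $j\le n-3$. The component of degree $n-1$ in $a_{n-2}^z$ is $X^{n-2}Z$. This is nonzero in $R$, because $s_1$ has $n-1\ge2$ terms. So $a_{n-2}^z\notin H$.

Suppose that $f,g\colon G\to K\in\mathcal B_n$ agree on $H$. Put $b_j=f(a_j)$, $\xi=f(x)$ and $c=g(z)f(z)^{-1}$. Then $c$ centralizes $b_0,\dots,b_{n-3}$, so $b_0^{(c\xi)^j}=b_j$ for $j\le n-2$. Comparing (3.19) for $\xi$ and for $c\xi$ gives $b_{n-2}^{c\xi}=b_{n-2}^{\xi}$. Thus $c$ centralizes $b_{n-2}$, and so $f$ and $g$ agree at $a_{n-2}^z$. This element therefore lies in the dominion of $H$. ∎

**Remark 3.23.** Two questions remain. We have not classified the nilpotent varieties with trivial dominions when the exponent is not squarefree. We also do not know whether every proper variety with trivial dominions is nilpotent. By Theorems 2.9 and 2.14, a counterexample would be indecomposable, and would lie in no product of locally nilpotent and locally finite varieties.

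## References

[1] M. Abért, Group laws and free subgroups in topological groups, *Bull. London Math. Soc.* **37** (2005), 525–534.

[2] A. I. Budkin, Dominions in solvable groups, *Algebra and Logic* **54** (2015).

[3] J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, *Analytic Pro-$p$ Groups*, 2nd edition (Cambridge University Press, 1999).

[4] C. d'Elbée, I. Müller, N. Ramsey and D. Siniora, Model-theoretic properties of nilpotent groups and Lie algebras, *J. Algebra* **662** (2025).

[5] G. Higman, Amalgams of $p$-groups, *J. Algebra* **1** (1964), 301–305.

[6] J. R. Isbell, Epimorphisms and dominions, in *Proc. Conf. Categorical Algebra (La Jolla, 1965)* (Springer, 1966), 232–246.

[7] A. Magidin, Absolutely closed nil-2 groups, arXiv:math/9803042.

[8] A. Magidin, Dominions in varieties of nilpotent groups, arXiv:math/9804072.

[9] A. Magidin, A generalized argument for dominions in varieties of groups, arXiv:math/9807115.

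[10] A. Magidin, Dominions in the variety of metabelian groups, arXiv:math/9807116.

[11] A. Magidin, Dominions in decomposable varieties, arXiv:math/9807118.

[12] A. Magidin, Dominions in varieties generated by simple groups, arXiv:math/9807119.

[13] B. J. Maier, On nilpotent groups of exponent $p$, *J. Algebra* **127** (1989), 279–289.

[14] H. Neumann, *Varieties of Groups* (Springer, 1967).

[15] P. M. Neumann, Splitting groups and projectives in varieties of groups, *Quart. J. Math. Oxford* (2) **18** (1967), 325–332.

[16] D. Quillen, On the associated graded ring of a group ring, *J. Algebra* **10** (1968), 411–418.

[17] J. S. Wilson, On the structure of compact torsion groups, *Monatsh. Math.* **96** (1983), 57–66.
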